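\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tl}{\mathrm{Tl}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\eps}{\varepsilon}

\title{Open Graphs without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dixon and Kissinger showed that acyclic open-graphs form the free symmetric monoidal category, and Kissinger extended this to traces. In such categories the value of a composite depends only on how its boxes are wired together. We determine what is needed for this conclusion when there is no symmetry. For a monoidal category, a single equation on scalars is necessary and sufficient. For a category with a trace on one side, two equations are necessary and sufficient. We deduce this from a construction of the free right traced category, whose arrows are the plane open-graphs with no anticlockwise cycle. With traces on both sides, no finite list of equations suffices, even if diagrams are identified only up to planar isotopy. These results prove Selinger's coherence conjectures for spacial monoidal and right traced categories and disprove those for planar traced and spacial traced categories. They also show that a spacial traced category need not embed in a pivotal one.
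\end{abstract}

\section{Introduction}

A string diagram can be stored in a machine by recording its boxes and the ports that each wire joins. The resulting structure is an \emph{open-graph}. Dixon and Kissinger \cite{DK} justified this representation by proving that acyclic open-graphs form the free symmetric monoidal category on a signature. They conjectured that allowing cycles gives the free traced symmetric monoidal category, and Kissinger proved this in \cite{K}.

Symmetry does two jobs in these theorems. It interprets crossings, and it guarantees that two terms with the same open-graph have the same value. The second property makes sense in any monoidal category, with or without traces. We call a category that has it \emph{graphical}. Our aim is to replace symmetry by the exact hypothesis under which a category is graphical. The answer depends on the kind of feedback that is allowed.

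\begin{enumerate}
\item \emph{No feedback.} A monoidal category is graphical if and only if scalars can pass through wires (Theorem~\ref{thm:spacial}).
\item \emph{Feedback on one side.} The free right traced category consists of the plane open-graphs with no anticlockwise cycle (Theorem~\ref{thm:free}). A right traced category is graphical if and only if it satisfies the scalar equation and one further equation (Theorem~\ref{thm:rot}).
\item \emph{Feedback on both sides.} For every $k$ there are two terms with isotopic drawings whose equality does not follow from all the valid equations with at most $k$ boxes on each side (Theorem~\ref{thm:infinite}). So no finite list of equations characterises the graphical categories.
\end{enumerate}

The third result is perhaps unexpected, since each of the two traces is completely axiomatised on its own.

We give examples in section~\ref{sec:examples} and discuss earlier work in section~\ref{sec:related}. Section~\ref{sec:plane} fixes the definitions. The three cases above occupy sections~\ref{sec:spacial}, \ref{sec:right} and~\ref{sec:two}, which can be read independently of one another. Section~\ref{sec:conclusions} lists some remaining questions, and the appendix contains one case analysis.

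\section{Motivating Examples}\label{sec:examples}

Throughout, monoidal categories are strict. We write $XY$ for the tensor product of objects and $X$ for the identity on $X$. Juxtaposition of arrows denotes composition. Diagrams are read from bottom to top.

An open-graph does not record on which side of a wire a scalar lies. A graphical category must therefore be \emph{spacial}, which means that
\begin{equation}\tag{Sp}\label{sp}
X\otimes s=s\otimes X\qquad\text{for all $X$ and all } s:I\to I .
\end{equation}
This fails for bimodules over a polynomial ring, where the two sides are the right and left actions of $s$. It holds for vector spaces graded by a non-abelian group, although that category admits no braiding.

Now suppose there is an operation $\Tr^Y$ that feeds the last outputs of a diagram back to its last inputs, around the right-hand side. For $\eta:I\to XY$ and $\eps:XY\to I$ we can form the \emph{rotations}
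\[
\rho\eta:=\Tr^Y(Y\otimes\eta):I\to YX,\qquad
\rho\eps:=\Tr^Y(Y\otimes\eps):YX\to I .
\]
They exchange $X$ and $Y$ without a crossing. Both sides of the equation
\begin{equation}\tag{Rot}\label{rot}
\eps\circ\eta=\rho\eps\circ\rho\eta
\end{equation}
have the same open-graph. This equation does not follow from \eqref{sp}. Take finite-dimensional $\mathbb Z$-graded vector spaces, and weight the usual partial trace by $2^n$ in degree $n$. If $Y$ is a line of degree $1$ and $X$ is its dual, the right-hand side is four times the left.

Finally, consider $\Tr^X(f)\otimes g$. With a symmetry, the feedback wire can be pulled across $g$. In this way every term becomes a single trace of a trace-free term, which is the usual first step towards a coherence theorem. Without a symmetry the wires of $g$ are in the way, and we must work with traces nested to arbitrary depth.

\section{Related Work}\label{sec:related}

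Joyal and Street \cite{JS} described free monoidal and free symmetric monoidal categories by topological diagrams. Traces were axiomatised, in the presence of a braiding, by Joyal, Street and Verity \cite{JSV}. Discrete models in the symmetric case include the open-graphs of \cite{DK,K} and the hypergraphs of \cite{BGKSZ}. Altenm\"uller and Duncan \cite{AD} develop rewriting for graphs embedded in surfaces, with non-symmetric theories in view.

The trace axioms used here are from Selinger's survey \cite{S}. He conjectures that the axioms of right traced and of planar traced categories are complete for planar isotopy \cite[\S5.1, \S5.2]{S}, and that those of spacial monoidal and of spacial traced categories are complete for isomorphism of diagrams \cite[\S3.2, \S5.4]{S}. He also asks whether every spacial traced category embeds faithfully in a spacial pivotal category \cite[\S5.4]{S}. We know of no earlier resolution of these questions.

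The closest result is that of Delpeuch and Vicary \cite{DV}. They prove that trace-free terms with planar isotopic diagrams are equal, even when the isotopy does not keep the wires upright. This contains the connected case of Theorem~\ref{thm:spacial}, and the remaining step is small; we give a short direct proof of the whole statement. Our main contributions are the results on traces.

Reading a diagram through paths in its planar dual is familiar from Power's pasting theorem \cite{P}. Subdividing wires by dummy points is the edge-point device of \cite{DK}. The facts we use about rotation systems and about spanning trees of dual graphs are classical; see \cite{MT}.

\section{Terms and Plane Open-Graphs}\label{sec:plane}

\begin{definition}[Traces \cite{S}]
A \emph{right trace} on a monoidal category sends each $f:AX\to BX$ to an arrow $\Tr^Xf:A\to B$, subject to the following equations whenever they are well typed.
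\begin{align*}
\Tr^X\big((g\otimes X)\,f\,(h\otimes X)\big)&=g\,(\Tr^Xf)\,h &&\text{(tightening)}\\
\Tr^X\big((B\otimes g)\,f\big)&=\Tr^Y\big(f\,(A\otimes g)\big) &&\text{(sliding, for $g:Y\to X$)}\\
\Tr^If=f,\qquad \Tr^{XY}f&=\Tr^X\Tr^Yf &&\text{(vanishing)}\\
\Tr^X(g\otimes f)&=g\otimes\Tr^Xf &&\text{(strength)}
\end{align*}
A \emph{left trace} $\Tl$ is the mirror image. A \emph{planar traced category} has both, and satisfies $\Tr^X\Tl^Yf=\Tl^Y\Tr^Xf$ together with the \emph{pivoting} equations $\rho f=\Tl^X(f\otimes X)$ for $f:I\to XY$ and for $f:XY\to I$. It is \emph{spacial traced} if it also satisfies \eqref{sp} and the \emph{spherical} equation $\Tr^Xf=\Tl^Xf$ for $f:X\to X$.
\end{definition}

A \emph{signature} $T$ has a set of letters and a set of generators, each with a domain word and a codomain word. \emph{Monoidal terms} are built from generators and identities by $\circ$ and $\otimes$. \emph{Right traced terms} may also use $\Tr$, and \emph{two-sided terms} may use both traces.

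The open-graph of a term has one labelled box, with ordered ports, for each occurrence of a generator. It records the directed wires between the ports and the ordered inputs and outputs of the term, and any circles that meet no box. We take open-graphs up to isomorphism. They are the arrows of $\mathbf{TSMC}(T)$ in \cite{DK}.

\begin{definition}[Graphical]
An equation between terms is \emph{valid} if its sides have the same open-graph. A monoidal, right traced or planar traced category is \emph{graphical} if it satisfies every valid equation between terms of the corresponding kind, over every signature and under every interpretation.
\end{definition}

\begin{definition}[Plane open-graph]
A \emph{plane open-graph}, or \emph{diagram}, $D:A\to B$ is a piecewise linear drawing of an open-graph in a rectangle, without crossings. Its inputs lie in order along the bottom and its outputs along the top. Each box is a disc with a \emph{mark} on its boundary. Going clockwise from the mark, one meets the outputs of the box in order and then its inputs in reverse order. Diagrams are identified up to ambient isotopy fixing the boundary of the rectangle.
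\end{definition}

Thus the mark of an upright box is on its left side. We regard the outside of the rectangle as one more box $\infty:B\to A$ on the sphere, marked on the left side of the rectangle. Connectedness always takes $\infty$ into account. A component not containing $\infty$ is \emph{closed}. The \emph{faces} are the components of the complement of the drawing, and the \emph{root face} is the one at the mark of $\infty$.

Every term $t$ has a diagram $D(t)$. Both sides of each planar traced axiom have the same diagram. We use the following standard fact, which holds because a rotation system determines a cellular embedding, and a homeomorphism of a disc fixing the boundary is isotopic to the identity.

\begin{lemma}\label{lem:map}
A connected diagram is determined by its open-graph, and its faces are discs. A diagram consisting of one closed component with at least one box is determined by its open-graph and the choice of outer face.
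\end{lemma}

\section{Monoidal Categories}\label{sec:spacial}

\begin{theorem}\label{thm:spacial}
A monoidal category is graphical if and only if it is spacial.
\end{theorem}

\begin{proof}
Equation \eqref{sp} is valid, so it is necessary. Conversely, assume \eqref{sp}, and let $t,t'$ have the same open-graph. Write each as a composite of \emph{layers} $P\otimes g\otimes P'$, with $g$ a generator. We use induction on the number of boxes, over all signatures. With no boxes, both terms are identities.

We need one observation. Suppose that a non-empty list of wires $E=e_1\cdots e_n$ is consecutive at two levels of a layered term. Each layer between these levels acts in one of the gaps left by $E$. Their composite is therefore
\[
f_0\otimes e_1\otimes s_1\otimes\cdots\otimes s_{n-1}\otimes e_n\otimes f'
\]
for scalars $s_i$. By \eqref{sp}, it can be rewritten as $f\otimes E\otimes f'$ without changing the open-graph. This gives three ways to reduce the number of boxes.

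(a) A box with no ports can be factored out of both terms by \eqref{sp}.

(b) Suppose the box $v$ in the first layer of $t$ has a non-empty list $E$ of inputs. In $t'$ the part below $v$ becomes $f\otimes E\otimes f'$, so $v$ can be moved to the first layer. Remove this layer from both terms. The same applies to a last layer whose box has an output.

(c) Suppose the boxes $u,v$ of two successive layers of $t$ share a wire. The outputs of $u$ and the inputs of $v$ are overlapping intervals of one word. They thus have the forms $XEX'$ and $YEY'$, where $E$ is the list of shared wires, one of $X,Y$ is empty, and one of $X',Y'$ is empty. In $t'$ the part between $u$ and $v$ becomes $f\otimes E\otimes f'$. If $X$ is empty, move $f$ below $u$ by interchange. Otherwise $Y$ is empty, and we move $f$ above $v$. Treat $f'$ likewise. Now both terms contain $(X\otimes v\otimes X')(Y\otimes u\otimes Y')$, which we replace by one new generator.

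In each case the smaller terms again have the same open-graph. It remains to see that some case applies. Suppose (a) does not. If no box has an input, then (b) applies to the last layer. Otherwise take the first box of $t$ with an input. Move it down by interchange for as long as it shares no wire with the layer below. When it stops, (b) or (c) applies.
\end{proof}

\section{Right Traced Categories}\label{sec:right}

We shall assign a value directly to a diagram, using a spanning tree of its faces. We then show that the value depends on no choices, and that it agrees with the value of any term having that diagram.

\subsection{Admissible Diagrams}

The \emph{dual} of a diagram has the faces as its nodes. For each wire it has an arrow from the face on the left of the wire to the face on its right. A \emph{cycle} of a diagram is a simple closed curve that follows wires in their direction, possibly through boxes other than $\infty$.

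\begin{definition}[Admissible]
A diagram is \emph{admissible} if it has no anticlockwise cycle.
\end{definition}

\begin{lemma}\label{lem:reach}
A diagram is admissible if and only if every face can be reached from the root face in the dual.
\end{lemma}

\begin{proof}
All dual arrows across an anticlockwise cycle point outwards, so the faces inside it are unreachable. Conversely, give unreachable faces the value $1$ and the others the value $0$. Weight each wire by its left value minus its right value, which is $0$ or $1$. Faces meeting $\infty$ are reachable, so wires meeting $\infty$ have weight $0$. The weights form a circulation, which decomposes into cycles. The winding numbers of these cycles about a face sum to the value of that face. If some face has value $1$, one of the cycles is anticlockwise.
\end{proof}

To handle disconnected diagrams we add auxiliary edges.

\begin{definition}[Refinement]
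A \emph{refinement} of $D$ is a connected drawing obtained by adding
\begin{itemize}
\item \emph{points}: identity boxes that subdivide wires, at least one on each circle;
\item \emph{junctions}: boxes labelled by the identity of $I$;
\item \emph{ties}: undirected arcs between boxes (including $\infty$, points and junctions), which cross nothing and end away from marks, ports and each other.
\end{itemize}
Wires and ties are \emph{edges}. We write $|e|$ for the label of a wire, and put $|e|=I$ for a tie. In the dual, a tie gives an arrow in each direction. A \emph{face tree} $\tau$ is a choice of one arrow into each non-root face, such that every face is reachable from the root along the chosen arrows.
\end{definition}

Every diagram has a refinement. Ties only subdivide faces, so by Lemma~\ref{lem:reach} a refinement of $D$ has a face tree exactly when $D$ is admissible. We identify $\tau$ with its set of edges. By planar duality, the other edges form a spanning tree $\tau^*$ on the boxes, which we root at $\infty$.

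\subsection{Evaluation}

Fix a right traced category $\C$. A \emph{$\C$-diagram} has wires labelled by objects of $\C$ and boxes labelled by arrows of the matching types. Words of labels are read as tensor products.

Fix a refinement $G$ of a $\C$-diagram $A\to B$ and a face tree $\tau$. For a face $F$, let $W_F$ be the word of labels along the path in $\tau$ from the root to $F$. An edge $e$ with left face $F$ and right face $F'$ has two \emph{side words}, $W_F|e|$ and $W_{F'}$. For a tie it does not matter which face is called left. If $e\in\tau$, the side words are equal.

Consider a clockwise walk around a box, starting at its mark. The \emph{tail} at a position on this walk is the word of outputs still to be passed. If none remain, it is the word of inputs already passed, in their order in the domain. The tail of a port is the word of ports after it in the domain or codomain. The tail of an end of a tie is the tail at that position.

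To a position in face $F$ with tail $Y$ we attach the object $W_FY$. So the objects just before and just after the mark of a box $g$ are the domain and codomain of $W_F\otimes g$. The objects just before and just after an edge-end with tail $Y$ are $UY$ and $VY$, where $U,V$ are the side words of the edge. At the other end of that edge the sides are met in the opposite order.

\begin{definition}[Value]\label{def:value}
A clockwise walk around part of a box $g$ denotes the composite of the following arrows.
\begin{itemize}
\item Passing the mark in face $F$ gives $W_F\otimes g$.
\item Passing an end of an edge $e$, with tail $Y$, gives $m_e\otimes Y$.
\end{itemize}
The \emph{message} $m_e$ is an identity if $e\in\tau$. For $e\in\tau^*$ it is used only at the parent end, and is defined recursively from the leaves. Let $Y'$ be the tail at the child end. Let $w$ be the walk around the child from just after $e$ to just before $e$. Then $m_e:=\Tr^{Y'}w$. Finally, $\val(G,\tau):A\to B$ is the walk around $\infty$ from just after its mark to just before it.
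\end{definition}

The next lemma is the heart of the construction.

\begin{lemma}\label{lem:exchange}
The arrow $\val(G,\tau)$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
We can turn $\tau$ into any other face tree $\tau'$ by replacing incoming arrows one at a time, in order of depth in $\tau'$. Each stage is a face tree. So suppose that $\tau$ and $\tau'$ differ only in the edges $e\ne e'$ by which they enter a face $F$.

Call $F$ and its descendants \emph{inner}, and the other faces \emph{outer}. This division is the same for both trees. Let $W$ and $W'$ be the words of $F$ in the two trees. Passing from $\tau$ to $\tau'$ replaces the prefix $W$ of each inner word by $W'$, and leaves outer words unchanged.

Both sets of faces are connected in the dual, so the edges between them form a simple closed curve $Z$. It is the only closed path in $\tau^*\cup\tau'^*$. Let $z_0$ be its box nearest to $\infty$ in that graph. List $Z$ as
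\[
z_0,\ e_0,\ z_1,\ e_1,\ \dots,\ z_{n-1},\ e_{n-1},\ z_n=z_0,
\]
with the inner faces on the right, and put $e_n=e_0$. Exchanging the two trees if necessary, we have $e=e_k$ and $e'=e_l$ with $k<l$.

Let $O_i$ be the outer side word of $e_i$. Its inner side word is $WU_i$ or $W'U_i$, for a word $U_i$ common to both trees. In particular
\[
U_k=U_l=I,\qquad O_k=W,\qquad O_l=W'.
\]
Let $P_i$ and $Q_i$ be the tails of $e_{i-1}$ and $e_i$ at $z_i$.

Each subtree hanging from $Z$ lies on one side of it. Messages from outer subtrees are the same for both trees. By strength, those from inner subtrees have the forms $W\otimes m$ and $W'\otimes m$ with the same $m$. Hence there are arrows
\[
\alpha_i:O_{i-1}P_i\to O_iQ_i\quad(1\le i<n),\qquad
\beta_i:U_iQ_i\to U_{i-1}P_i\quad(1\le i\le n),
\]
common to both trees, such that the outer part of the walk around $z_i$ is $\alpha_i$ and the inner part is $W\otimes\beta_i$ or $W'\otimes\beta_i$.

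For $\tau$, the messages on $Z$ are arrows $\nu_i:O_i\to WU_i$ for $i\le k$ and $\mu_i:WU_i\to O_i$ for $k\le i<n$. They are given by $\nu_k=\mu_k=1$ and
\begin{align}
\nu_{i-1}&=\Tr^{P_i}\big((W\otimes\beta_i)(\nu_i\otimes Q_i)\,\alpha_i\big),\label{nu}\\
\mu_i&=\Tr^{Q_i}\big(\alpha_i\,(\mu_{i-1}\otimes P_i)(W\otimes\beta_i)\big).\label{mu}
\end{align}
For $\tau'$, the messages $\nu'_i$ and $\mu'_i$ obey the same recursions with $W'$ in place of $W$, starting from $\nu'_l=\mu'_l=1$. For $k<i\le l$, tightening, vanishing and sliding give
\begin{align*}
\Tr^{U_i}(\nu'_i\mu_i)
&=\Tr^{U_iQ_i}\big((\nu'_i\otimes Q_i)\,\alpha_i\,(\mu_{i-1}\otimes P_i)(W\otimes\beta_i)\big)\\
&=\Tr^{U_{i-1}P_i}\big((W'\otimes\beta_i)(\nu'_i\otimes Q_i)\,\alpha_i\,(\mu_{i-1}\otimes P_i)\big)\\
&=\Tr^{U_{i-1}}(\nu'_{i-1}\mu_{i-1}).
\end{align*}
Comparing the indices $l$ and $k$, we find that $\mu_l=\nu'_k$. Call this arrow $\theta:W\to W'$. Induction along \eqref{nu} and \eqref{mu}, using interchange and tightening, now gives
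\[
\nu'_i=(\theta\otimes U_i)\,\nu_i\quad(i\le k),\qquad
\mu_i=\mu'_i\,(\theta\otimes U_i)\quad(i\ge l).
\]
Therefore
\[
(\mu_{n-1}\otimes P_n)(W\otimes\beta_n)(\nu_0\otimes Q_n)
=(\mu'_{n-1}\otimes P_n)(W'\otimes\beta_n)(\nu'_0\otimes Q_n).
\]
These are the two versions of the walk around $z_0$ that passes $e_0$, the inner faces and $e_{n-1}$. The parent edge of $z_0$, or its mark if $z_0=\infty$, lies on the outer side. So this walk occurs unbroken in the evaluation. Everything else in the evaluation involves only outer faces and is unchanged.
\end{proof}

\begin{lemma}\label{lem:refine}
The value does not depend on the refinement.
\end{lemma}

\begin{proof}
We first check three operations.

\emph{Deleting a tie that is not a bridge.} Choose a face tree after the deletion. Restoring the tie splits one face in two. One half contains the incoming arrow, or the mark of $\infty$. Add the tie to the tree, directed into the other half. All words and the tree $\tau^*$ are unchanged, and the tie contributes only identities.

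\emph{Deleting a junction with just one tie-end, together with its tie.} The message along this tie is an identity.

\emph{Subdividing an edge by a point or junction.} If the edge is in $\tau^*$, the new box passes its message on unchanged. If it is in $\tau$, keep one half in $\tau$. The new box is then a leaf of $\tau^*$ and sends an identity.

Given two refinements, draw them together in general position, with a new junction wherever two ties cross. The result contains a subdivision of each. To return to either subdivision, delete extra ties that are not bridges for as long as possible. The extra ties and junctions that remain form trees, which can be removed leaf by leaf.
\end{proof}

So every admissible $\C$-diagram $D$ has a well-defined value $\val(D)$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:expand}
Let $D$ be an admissible $\C$-diagram. Suppose a box $v$ is labelled by $gh$, $x\otimes g$, $g\otimes x$, $\Tr^xg$ or the identity of the empty word, where $x$ is a single letter. Let $D'$ be obtained by replacing $v$ with the diagram of this expression. Then $D'$ is admissible and $\val(D')=\val(D)$.
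\end{lemma}

\subsection{The Free Right Traced Category}

\begin{lemma}\label{lem:agree}
For every right traced term $t$, the diagram $D(t)$ is admissible. Under any interpretation in $\C$, the value of $t$ is $\val(D(t))$.
\end{lemma}

\begin{proof}
Consider first the diagram of a single box. Tie its right side to the right side of the rectangle, and let $\tau$ consist of all the wires. The value is then the label of the box. Now start with one box labelled by the value of $t$, and expand it to $D(t)$ by Lemma~\ref{lem:expand}. This is possible because $g\otimes h$ is a composite of two layers, and identities and traces can be split off one letter at a time.
\end{proof}

\begin{lemma}\label{lem:definable}
Every admissible diagram $D$ is the diagram of a right traced term.
\end{lemma}

\begin{proof}
Suppose first that $D$ is connected, so that it is its own refinement. For a face tree $\tau$, read Definition~\ref{def:value} as the construction of a term $t$. Each box occurs once in $t$. We follow the strands of $D(t)$.

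A strand belonging to the tail of a box is attached to the corresponding port of that box. Indeed, it runs along the walk to or from the mark, and where the walk is cut at the parent edge the trace rejoins it.

If $e\in\tau^*$, the last letter of the left side word of $e$ belongs to the tail at both ends of $e$. This strand therefore joins the two ports of $e$.

Now let $e\in\tau$. Unfolding the recursion gives a single walk around the whole tree $\tau^*$, which starts in the root face and crosses only edges of $\tau$. It enters the faces descending from $e$ at the source of $e$, and leaves them at the target of $e$. On entry the letter $|e|$ passes from the tail to the word $W_F$. It stays there untouched until the exit, when it passes to the tail of the target box. So this strand also joins the two ports of $e$.

This accounts for all strands. Hence $D(t)$ and $D$ have the same open-graph, and they are equal by Lemma~\ref{lem:map}.

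Next let $K$ be an admissible diagram consisting of one closed component. If it has no wire, it is a generator. Otherwise, by Lemma~\ref{lem:reach}, some wire has the outer face on its left. Cutting this wire gives $K=\Tr^xK'$ with $K'$ connected and admissible. So $K=D(s)$ for a term $s$.

In general, choose a closed component $K=D(s)$ of $D$ that encloses no other. By induction on the number of components, $D-K$ is the diagram of a term. Each of its faces contains a gap in the domain or codomain of some subterm. Insert $s$ in such a gap of the face where $K$ belongs.
\end{proof}

Let $\RT(T)$ have the words of $T$ as objects and the admissible diagrams over $T$ as arrows.

\begin{theorem}\label{thm:free}
$\RT(T)$ is the free right traced category on $T$: every interpretation of $T$ in a right traced category extends uniquely to a strict monoidal functor on $\RT(T)$ that preserves the trace. In particular, an equation follows from the axioms of right traced categories if and only if its two sides are planar isotopic.
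\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:agree} and~\ref{lem:definable}, the admissible diagrams are exactly the diagrams of right traced terms. They therefore form a right traced category generated by $T$. By Lemma~\ref{lem:agree}, sending $D(t)$ to the value of $t$ is well defined, and this is the required functor. For the last statement, take $\C$ to be the category of terms modulo the axioms.
\end{proof}

\subsection{Forgetting the Drawing}

\begin{theorem}\label{thm:rot}
A right traced category is graphical if and only if it satisfies \eqref{sp} and \eqref{rot}.
\end{theorem}

\begin{proof}
Both equations are valid, so they are necessary. Assume that they hold. By \eqref{sp} and strength, a scalar subterm can be moved out of any term. The last step of Lemma~\ref{lem:definable} then shows that the value of an admissible diagram is the product of the values of its components, each drawn alone.

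The component of $\infty$ is determined by its open-graph, and a circle has only one admissible drawing. By Lemma~\ref{lem:map}, it remains to compare two admissible drawings $K_F$ and $K_{F'}$ of a closed component, which agree on the sphere and have outer faces $F\ne F'$.

By Lemma~\ref{lem:reach}, $F$ and $F'$ lie in the same strongly connected component of the dual, and every face in that component gives an admissible drawing. So we may assume that there is an arrow $F\to F'$. Extend it to a simple directed cycle of the dual, spelling a word $xY$ from $F$. This cycle cuts the sphere into two discs. Hence $K_F=\eps\circ\eta$ for diagrams $\eta:I\to xY$ and $\eps:xY\to I$, which are admissible because $K_F$ is. The diagram $\rho\eps\circ\rho\eta$ has the same open-graph, and its outer face lies to the right of $x$. It is therefore $K_{F'}$, and \eqref{rot} shows that the values agree.
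\end{proof}

\begin{corollary}\label{cor:onesided}
A spacial traced category satisfies every valid equation between right traced terms, and every valid equation between left traced terms.
\end{corollary}

\begin{proof}
By mirror symmetry it suffices to verify \eqref{rot}. Put $f=(X\otimes\rho\eps)(\eta\otimes X)$. Strength and tightening give $f=\Tr^Y(\eta\eps)$, so $\Tr^Xf=\eps\eta$ by vanishing and sliding. Tightening and pivoting give $\Tl^Xf=\rho\eps\circ\rho\eta$. Now apply the spherical equation.
\end{proof}

\section{Traces on Both Sides}\label{sec:two}

We now show that Corollary~\ref{cor:onesided} fails when the two traces are mixed. We build an open-graph that can be assembled in two very different orders, and prove that small rewrites cannot lead from one order to the other.

\subsection{A Family of Equations}

Fix an odd $N\ge5$, and let $i$ range over $\mathbb Z/2$. Take letters $s^i,x^i,y^i$, and letters $p^i_j,q^i_j$ for $1\le j<N$. We use the abbreviations
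\[
p^i_0=s^i,\qquad q^i_0=x^i,\qquad p^i_N=s^{i+1},\qquad q^i_N=y^i .
\]
The generators are $\eps:x^0x^1\to I$ and, for $1\le j\le N$,
\[
v^i_j:\ p^i_{j-1}\,q^i_j\to q^i_{j-1}\,p^i_j\quad(j\text{ odd}),\qquad
v^i_j:\ q^i_j\,p^i_{j-1}\to p^i_j\,q^i_{j-1}\quad(j\text{ even}).
\]
Let $G_N:y^0y^1\to I$ be the open-graph with one box for each generator and one wire for each letter. The boxes $v^i_j$ form a ring:
\[
\begin{array}{ccccccc}
v^0_1&\rightleftarrows&v^0_2&\rightleftarrows&\cdots&\rightleftarrows&v^0_N\\[2pt]
{\scriptstyle s^0}\uparrow\phantom{\scriptstyle s^0}&&&&&&\phantom{\scriptstyle s^1}\downarrow{\scriptstyle s^1}\\[2pt]
v^1_N&\rightleftarrows&v^1_{N-1}&\rightleftarrows&\cdots&\rightleftarrows&v^1_1
\end{array}
\]
Inside the ring, $\eps$ receives a wire from each $v^i_1$. From outside, the input $y^i$ enters $v^i_N$.

The following operations attach the box $v^i_j$ to a term $h$. Here $Z$ is any word, and superscripts $i$ on the right are omitted.
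\begin{align*}
S^i_j(h)&=\Tr^{q_{j-1}}\big(v_j\,(q_j\otimes h)\big):\ q_jZ\to p_j
&&\text{for $j$ even and } h:Zq_{j-1}\to p_{j-1},\\
S^i_j(h)&=\Tl^{q_{j-1}}\big(v_j\,(h\otimes q_j)\big):\ Zq_j\to p_j
&&\text{for $j$ odd and } h:q_{j-1}Z\to p_{j-1}.
\end{align*}
Put $\eps^1=\eps$ and $\eps^0=\rho\eps$, so that $\eps^i:x^{i+1}x^i\to I$. Define
\begin{align*}
a^i&=(\eps^i\otimes p^i_1)(x^{i+1}\otimes v^i_1)&&:\ x^{i+1}s^iq^i_1\to p^i_1,\\
b^i&=S^i_N\cdots S^i_3S^i_2(a^i)&&:\ x^{i+1}s^iy^i\to s^{i+1},\\
t^i&=\Tl^{s^i}\big(S^{i+1}_N\cdots S^{i+1}_2S^{i+1}_1(b^i)\big)&&:\ y^iy^{i+1}\to I .
\end{align*}
Thus $t^i$ starts at $\eps$, builds row $i$, and then builds the other row. Both sides of
\begin{equation}\tag{$E_N$}\label{EN}
t^0=\rho\,t^1
\end{equation}
have open-graph $G_N$. It is connected, so the two sides are planar isotopic by Lemma~\ref{lem:map}.

\subsection{Clusters}

Let $t$ be any two-sided term with open-graph $G_N$. A \emph{cluster} of $t$ is a non-empty set of boxes that is the set of all boxes in some subterm. The clusters form a binary tree: each cluster with at least two elements is the disjoint union of its two children.

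For $1\le j<N$, call $\{v^i_j,v^i_{j+1}\}$ a \emph{link}, which is odd or even according to $j$. A set \emph{splits} a link if it contains exactly one of its two boxes. The four boxes $v^i_1,v^i_N$ are \emph{ends}, and each lies on one link. The other $v^i_j$ are \emph{interior}, and each lies on one odd and one even link.

\begin{lemma}\label{lem:rank}
\emph{(a)} A cluster splits at most one odd link and at most one even link.

\emph{(b)} Neither $\{v^i_1,v^i_2\}$ nor $\{v^i_{N-1},v^i_N\}$ is a cluster.
\end{lemma}

\begin{proof}
Give the left and right sides of the wires the following ranks, where $1\le j<N$.
\[
\begin{array}{c|ccccccc}
\text{wire}&p_j,\ j\text{ odd}&q_j,\ j\text{ odd}&p_j,\ j\text{ even}&q_j,\ j\text{ even}&s&x&y\\\hline
\text{left}&1&2&0&0&1&1&2\\
\text{right}&3&3&2&1&2&1&2
\end{array}
\]
Regard a wire as a step from its left rank to its right rank. The domain and codomain of each $v^i_j$ are then walks with the same first and last ranks. The words $x^0x^1$ and $y^0y^1$ are closed walks. So the two sides that meet at any corner of a box, including $\infty$, have equal rank. The faces of $D(t)$ are discs, so each face has a well-defined rank.

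Adjacent wires in the domain of a subterm have a face between them. Hence this domain is a walk, and so is the codomain. Ranks never decrease along a walk.

If a cluster splits a link, one of the two wires of the link enters the cluster. That wire occurs in the domain of the subterm. For an odd link it is a step up to rank $3$, and for an even link it is a step up from rank $0$. A walk has at most one step of each kind, which proves (a).

For the first set in (b), the codomain would contain $p^i_2$ and $x^i$, which are steps $0\to2$ and $1\to1$. For the second, the domain would contain $p^i_{N-2}$ and $y^i$, which are steps $1\to3$ and $2\to2$. Both are impossible.
\end{proof}

Put $P_j=\{\eps,v^0_1,\dots,v^0_j\}$.

\begin{lemma}\label{lem:all}
Either all of $P_2,\dots,P_{N-2}$ are clusters of $t$, or none of them is.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it is a single $v^i_j$ or a pair of ends. Call a cluster $S$ \emph{blocked} if it splits two links, and their boxes outside $S$ are distinct and interior.

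\emph{Step 1: the disjoint union of a blocked cluster and a small set is not a cluster.} Adding one or two ends splits a third link. Adding an interior box changes the status of one odd and one even link, at most one of which was split before. So two links of the same parity are split afterwards. Both outcomes contradict Lemma~\ref{lem:rank}(a).

\emph{Step 2: every cluster not containing $\eps$ is small.} Consider such a cluster with two elements. It is not a link: a link of two interior boxes splits two links of the same parity, and the other links are excluded by Lemma~\ref{lem:rank}(b). So it splits every link at either of its elements. It is therefore of the form $\{v^i_1,v^{i'}_N\}$, and it is blocked because $N\ge5$. A minimal cluster with at least three elements and without $\eps$ would have two small children, one of them such a pair. This contradicts Step~1.

Hence a cluster that properly contains $\{\eps\}$ has one child containing $\eps$ and one small child.

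\emph{Step 3: if $P_j$ is a cluster and $2\le j\le N-3$, then so is $P_{j+1}$.} The parent of $P_j$ is obtained by adding a small set. Adding two ends, or an interior box other than $v^0_{j+1}$, would split three links. Adding one end would give a blocked cluster, since $j+1\le N-2$. That cluster is not the set of all boxes, so it has a parent, contrary to Step~1. Thus the parent of $P_j$ is $P_{j+1}$.

\emph{Step 4: if $P_j$ is a cluster and $3\le j\le N-2$, then so is $P_{j-1}$.} The set $P_j$ contains only one end, so its small child is a single box $v^0_l$. If $1<l<j$, the other child splits three links. If $l=1$, the other child is $\{\eps,v^0_2,\dots,v^0_j\}$, which splits two links with distinct inside boxes $v^0_2$ and $v^0_j$. Its own child containing $\eps$ is obtained by removing one interior box. As in Step~1, that child splits two links of the same parity. So $l=j$.
\end{proof}

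\subsection{No Finite Axiomatisation}

All axioms of strict spacial traced categories are valid equations with at most four boxes on each side.

\begin{theorem}\label{thm:infinite}
Let $k\ge4$, and let $N\ge k+3$ be odd. There is a spacial traced category that satisfies every valid equation with at most $k$ boxes on each side, but does not satisfy \eqref{EN}.

Consequently, the planar traced axioms are incomplete for planar isotopy, and the spacial traced axioms are incomplete for isomorphism of open-graphs. Neither system becomes complete on adding finitely many valid equations.
\end{theorem}

\begin{proof}
Take two-sided terms over the signature of $G_N$, modulo the congruence generated by all substitution instances of valid equations with at most $k$ boxes on each side. This is a spacial traced category satisfying those equations. Two terms are equal in it exactly when they are joined by a chain of steps, each replacing an instance of one side of such an equation by the same instance of the other side. These steps preserve open-graphs.

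Consider a step from $t$ to $t'$, both with open-graph $G_N$. The two sides of the equation contain the same generators with the same multiplicities. So every cluster inside a substituted term survives the step. So does every cluster of a subterm that contains the replaced subterm or is disjoint from it. Any other cluster of $t$ is a union of at least two of the at most $k$ substituted sets of boxes. Since clusters are nested or disjoint, there are at most $k-1$ such unions.

Suppose $P_2,\dots,P_{N-2}$ are clusters of $t$. There are $N-3\ge k$ of them, so at least one is a cluster of $t'$. By Lemma~\ref{lem:all}, all of them are. Now these sets are all clusters of $t^0$, and none is a cluster of $\rho\,t^1$. Hence no chain joins the two terms.

The remaining statements follow because the sides of \eqref{EN} are planar isotopic, and a finite list of equations has a bounded number of boxes.
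\end{proof}

In particular, $(E_7)$ is a counterexample to both of Selinger's two-sided conjectures, with fifteen boxes on each side.

\begin{corollary}
There is a spacial traced category with no faithful monoidal functor to a pivotal category that preserves both traces.
\end{corollary}

\begin{proof}
In a pivotal category, planar isotopic diagrams have equal values \cite[\S4.2]{S}. So \eqref{EN} holds there, and a faithful functor preserving both traces would reflect it. Apply Theorem~\ref{thm:infinite}.
\end{proof}

\section{Conclusions and Further Work}\label{sec:conclusions}

A tool that stores only open-graphs can be used soundly well beyond the symmetric setting. The exact requirement is \eqref{sp} for terms without feedback, and \eqref{sp} with \eqref{rot} for terms with feedback on one side. For terms with feedback on both sides, the requirement is an infinite family of equations with no finite basis. The last corollary also shows that the embedding theorem of Joyal, Street and Verity \cite{JSV} has no direct analogue for planar traces.

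We have not characterised the diagrams of two-sided terms, as admissibility does for right traced terms. It would also be useful to have an explicit infinite scheme that generates all valid two-sided equations, and a combinatorial model of the free planar traced category. By Theorem~\ref{thm:infinite}, such a model must record more than the plane open-graph.

\appendix
\section{Proof of Lemma~\ref{lem:expand}}

If $v$ is the identity of the empty word, it is a junction. Every refinement of $D$ is then a refinement of $D'$, and there is nothing to prove.

For the other cases, choose a refinement of $D$ in which no tie meets $v$, attaching ties to points on wires instead. If $v$ has no wires, allow one tie just before its mark. Fix a face tree $\tau$. In each case we construct a refinement of $D'$ with a face tree extending $\tau$. This shows that $D'$ is admissible. The old faces keep their words, so it suffices to check that the message along the parent edge of $v$ is unchanged. Let $W$ be the word of the face at the mark of $v$.

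\medskip
\noindent\emph{Case $v=gh$.}
Tie the right side of $h$ to the right side of $g$. The tails at both ends of this tie are empty. Add all the wires from $h$ to $g$ to the face tree; they reach the new faces in turn and contribute identities. The new tie belongs to $\tau^*$. Whichever of $g,h$ is the child, its walk is inserted unchanged into the walk around the other. The result is the walk around $v$, with $W\otimes gh$ replaced by $(W\otimes g)(W\otimes h)$.

\medskip
\noindent\emph{Case $v=\Tr^xg$.}
The new loop is clockwise, so its dual arrow points into the new face. Add it to the face tree. The tail of every old edge-end of $v$ gains a final letter $x$. If the old message was $\Tr^Y\big(b\,(W\otimes\Tr^xg)\,a\big)$, the new one is
\[
\Tr^{Yx}\big((b\otimes x)(W\otimes g)(a\otimes x)\big).
\]
They are equal by vanishing, tightening and strength.

\medskip
\noindent\emph{Case $v=x\otimes g$, with $g:A\to B$.}
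Put a point on the wire $x$ and tie its right side to $g$, just before the mark of $g$. There are no new faces. Let $F$ and $F'$ be the faces below and above the tie. Whenever they are defined, write $a:W_F\to Wx$ and $b:Wx\to W_{F'}$ for the messages used at the input $x$ and the output $x$ of $v$, and write $\gamma:W_{F'}B\to W_FA$ for the walk past all the ports of $g$.

If the parent edge meets a port of $g$, the point sends the message $ba$. The relevant parts of the old and new walks agree by interchange:
\[
(b\otimes B)(Wx\otimes g)(a\otimes A)=(W_{F'}\otimes g)(ba\otimes A).
\]
Otherwise $g$ is the child of the point, and sends $m=\Tr^A\big(\gamma\,(W_{F'}\otimes g)\big)$. If the parent edge meets the input $x$, the old message is $\Tr^A\big(\gamma\,(b\otimes g)\big)$ and the new one is $mb$. If it meets the output $x$, they are $\Tr^B\big((a\otimes g)\,\gamma\big)$ and $am$. The first pair agree by tightening, and the second by tightening and sliding.

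\medskip
\noindent\emph{Case $v=g\otimes x$.}
Put a point on $x$ and tie the right side of $g$ to it, just before its mark. The tie has tail $I$ at $g$ and tail $x$ at the point. There are no new faces. The tail of each port of $g$ loses its final letter $x$.

If the parent edge meets one of the ports $x$, then $g$ sends its whole walk as a message, and the point tensors it with $x$. This reproduces the old walk.

Otherwise the parent edge meets a port of $g$, whose tail in $g$ we call $Y$. Let $c$ be the walk past the two ports $x$ of $v$. The old message has the form
\[
\Tr^{Yx}\big((b\otimes x)\,c\,(a\otimes x)\big).
\]
The point sends $\Tr^xc$, so the new message is $\Tr^Y\big(b\,(\Tr^xc)\,a\big)$. These agree by vanishing and tightening. \qed

\end{document}
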